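# A short, self-contained proof of the two weight $T1$ theorem for fractional Riesz transforms when one measure lies on a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawyer, Shen and Uriarte-Tuero characterized the two weight inequality for the fractional Riesz vector by Muckenhoupt and cube testing conditions, when one measure is supported on a $C^{1,\delta}$ curve. Their proof, and its recent extension to $C^{1,\mathrm{Dini}}$ curves, straighten the curve and then invoke a general $T1$ theorem with energy side conditions. We give a direct proof that quotes no two weight theorem. The deepest result it uses is Doob's maximal inequality. The same argument covers all piecewise $C^1$ curves and the Hilbert transform.

## 1. Introduction

### 1.1. The theorem

Let $0\le\alpha<n$ and $d=n-\alpha$. The Riesz kernel is $\kappa(z)=z/|z|^{d+1}$. Let $\sigma,\omega$ be locally finite positive Borel measures on $\mathbb R^n$, possibly with common atoms.

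Fix odd truncated kernels $\kappa_{\varepsilon,\tau}$, $0<\varepsilon<\tau<\infty$, such that
$$
|\kappa_{\varepsilon,\tau}(z)-\kappa(z)1_{\varepsilon<|z|\le\tau}|\le C_0\sum_{t\in\{\varepsilon,\tau\}}t^{-d}\,1_{0<|z|\le C_0t}.\tag{1}
$$
The usual sharp, smooth and tangent line truncations all satisfy (1).

Cubes $P$ are half-open and arbitrarily rotated, with side $\ell(P)$ and centre $c_P$. Let $\mathcal N$ be the supremum over $\varepsilon,\tau$ of the norm of $f\mapsto\kappa_{\varepsilon,\tau}*(f\sigma)$ from $L^2(\sigma)$ to $L^2(\omega)$. Let $\mathcal T,\mathcal A,\mathcal A_{\rm punct}$ be the least constants such that
$$
\int_P|\kappa_{\varepsilon,\tau}*(1_P\sigma)|^2d\omega\le\mathcal T^2\sigma(P),
$$
$$
\omega(P)\int_{P^c}\frac{d\sigma(y)}{(\ell(P)+|y-c_P|)^{2d}}\le\mathcal A^2,\qquad
\dot\sigma(P)\,\omega(P)\le\mathcal A_{\rm punct}^2\,\ell(P)^{2d}
$$
hold for all $P,\varepsilon,\tau$, **and also with $\sigma$ and $\omega$ interchanged**. Here $\dot\sigma(P)$ is $\sigma(P)$ minus the largest $\sigma$-mass of a common atom in $P$, if there is one.

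Write $z=(z_1,z_\perp)$. The matrix $|z|^{d+1}D\kappa(z)=\mathrm{Id}-(d+1)zz^{\mathsf T}/|z|^2$ equals $G=\mathrm{diag}(-d,1,\dots,1)$ on the $z_1$-axis. Fix $\eta=\eta(n,\alpha)\in(0,\frac12]$ so small that
$$
\big\||z|^{d+1}D\kappa(z)-G\big\|\le\tfrac12\min(d,1)\qquad\text{if }z\ne0,\ |z_\perp|\le2\eta|z_1|.\tag{2}
$$
A *flat graph* is a rotated graph of an $\eta$-Lipschitz map $\psi:\mathbb R\to\mathbb R^{n-1}$.

**Theorem 1.** *If $\sigma$ or $\omega$ is supported in a union of $m$ flat graphs, then*
$$
\mathcal N\approx\mathcal A+\mathcal T\approx\mathcal A+\mathcal A_{\rm punct}+\mathcal T,
$$
*with constants depending only on $n,\alpha,m,C_0$.*

Let $\Phi:[a,b]\to\mathbb R^n$ be a $C^1$ curve parametrized by arc length. Split $[a,b]$ into finitely many intervals, on each of which $\Phi'$ stays within $\eta/2$ of a unit vector. Each resulting arc is an $\eta$-Lipschitz graph over an interval, and extends by constants to a flat graph. So Theorem 1 contains the main theorem of Sawyer, Shen and Uriarte-Tuero [11, Theorem 9], which is the equivalence $\mathcal N\approx\mathcal A+\mathcal A_{\rm punct}+\mathcal T$ for regular $C^{1,\delta}$ curves.

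### 1.2. Previous results

For the Hilbert transform ($n=1$, $\alpha=0$), the characterization was conjectured by Nazarov, Treil and Volberg [14]. It was proved by Lacey, Sawyer, Shen and Uriarte-Tuero [5] and Lacey [3], and extended to common atoms by Hytönen [2]. The Cauchy transform with one measure on a line or circle is treated in [6]. After the $C^{1,\delta}$ theorem of [11], the strongest result known to me is that of Li, Shen, Sawyer and Wick [8], for regular $C^{1,\mathrm{Dini}}$ curves.

Both [11] and [8] straighten the curve, track all hypotheses through the change of variables, and verify energy conditions on quasicubes. They then apply the $T1$ theorem with energy side conditions of [12] or [13]. That theorem contains the two hard steps of the Hilbert transform proof:

* the *stopping form*, bounded by Lacey's bottom-up stopping time and recursion on "size";
* the *functional energy* inequality, bounded through a two weight theorem for the Poisson integral.

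### 1.3. What is new

The proof below replaces this whole chain, including the theorem of [12, 13].

1. The stopping form is bounded by applying the Carleson embedding on the level sets of one monotone function (§6.2). There is no size functional and no recursion.
2. Functional energy follows from an elementary weak type bound (§6.3). No Poisson testing theorem is needed.
3. There is no change of variables and there are no quasicubes. Both measures are decomposed along one tree of intervals, and one average over translations replaces the good/bad decomposition.
4. A median argument proves the necessity of $\mathcal A$ and shows that the punctured conditions are redundant (§2).

As a by-product, no modulus of continuity of the tangent is needed, and corners, cusps and crossings are allowed.

Several ideas are borrowed, although everything needed is proved here. Random grids and stopping trees in this problem are due to Nazarov, Treil and Volberg [14], and exact averaging over good intervals to Hytönen [1]. Energy and energy stopping come from [4, 5]. The use of Carleson boxes and the end/side splitting come from [6, 11]. Controlling variances by punctured masses comes from [12]. Hardy's inequality [9] is used as in [2, 11]. The level set argument of §6.3 is in the spirit of Sawyer [10]. See [7] for an account of the earlier method.

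Functions are real valued unless they visibly take values in $\mathbb R^n$. We write $\|\cdot\|_\sigma$ and $\|\cdot\|_\omega$ for $L^2$ norms. The operator with kernel $k$ is $f\mapsto\int k(\cdot,y)f(y)\,d\sigma(y)$, from $L^2(\sigma)$ to $L^2(\omega)$.

## 2. The Muckenhoupt condition

Use coordinates parallel to the sides of a cube $P$. A nonzero finite measure on $P$ has a *median* $z\in P$: each half-space $\{x_i\le z_i\}$ and $\{x_i\ge z_i\}$ carries at least half of the mass.

**Lemma 2.** *For all $\sigma,\omega$ we have $\mathcal A+\mathcal T\lesssim\mathcal N$.*

*Proof.* By duality in each component, interchanging the measures changes $\mathcal N$ by a factor of at most $\sqrt n$. So $\mathcal T\lesssim\mathcal N$, and it suffices to prove one of the two inequalities defining $\mathcal A$.

Let $\omega(P)>0$ and put the origin at a median of $\omega|_P$. The $2n$ cones $\{y\neq0:\pm y_i\ge|y|/\sqrt n\}$ cover $P^c$. Consider one of them, say $Y=\{y\ne0:y_1\ge|y|/\sqrt n\}$. There are signs $s_i$, with $s_1=1$, such that $O=\{x\in P:s_ix_i\le0\text{ for all }i\}$ satisfies $\omega(O)\ge2^{-n}\omega(P)$.

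Put $e=(2n,s_2,\dots,s_n)$. For $x\in O$ and $y\in Y$ we have $e\cdot(y-x)\ge|y|+|x|$. Thus $y$ is at positive distance from $O$, and $e\cdot\kappa(y-x)\ge|y-x|^{-d}$. Apply the dual norm inequality to $1_O$, let $\varepsilon\to0$ and $\tau\to\infty$, and use Fatou's lemma:
$$
\omega(O)^2\int_Y(\ell(P)+|y-c_P|)^{-2d}d\sigma(y)\lesssim\mathcal N^2\omega(O).
$$
Divide by $\omega(O)$ and sum over the cones. ∎

**Lemma 3.** *Let $\mathcal A<\infty$.*

(a) *Every cube $P$ contains a point $z$ with $(\sigma\times\omega)\big((P\times P)\setminus\{(z,z)\}\big)\lesssim\mathcal A^2\ell(P)^{2d}$. Consequently $\mathcal A_{\rm punct}\lesssim\mathcal A$.*

(b) *For $t>0$, the operator with kernel $t^{-d}1_{0<|x-y|\le t}$ has norm $\lesssim\mathcal A$.*

(c) *For $z\in\mathbb R^n$ and $c>0$, the operator with kernel $|x-y|^{-d}1_{|x-y|>c|y-z|}$ has norm $\lesssim_c\mathcal A$.*

*Proof.* (a) The set $P\cap\{x_i\ge t\}$ lies in a translate of $P$ that misses $P\cap\{x_i<t\}$. So the $\sigma$-mass of either set times the $\omega$-mass of the other is $\lesssim\mathcal A^2\ell(P)^{2d}$. By a limit in $t$, the same holds for $P\cap\{x_i>t\}$ and $P\cap\{x_i\le t\}$.

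We may assume $\sigma(P)>0$. Let $z$ be a median of $\sigma|_P$. Taking $t=z_i$ and summing over $i$ gives $\sigma(P)\omega(P\setminus\{z\})\lesssim\mathcal A^2\ell(P)^{2d}$. Cubes shrinking to $z$ give $\omega(\{z\})\int_{y\ne z}|y-z|^{-2d}d\sigma\le\mathcal A^2$, which bounds the remaining part $\sigma(P\setminus\{z\})\omega(\{z\})$.

If $z$ is a common atom, then $\dot\sigma(P)\le\sigma(P\setminus\{z\})$, and likewise for $\omega$. Otherwise $(z,z)$ has no mass. In both cases the punctured bounds follow.

(b) Tile $\mathbb R^n$ by cubes $P$ of side $t$. The part of the kernel with $x\in P$ has $y\in3P$, and has Hilbert–Schmidt norm $\lesssim\mathcal A$ by (a). The cubes $3P$ have bounded overlap.

(c) Take $z=0$ and $b=4\sqrt n$. The kernel is $\lesssim_c(|x|+|y|)^{-d}1_{x\ne y}$. Split the region $|y|/b<|x|<b|y|$ according to $2^j\le|y|<2^{j+1}$. By (a), the pieces have Hilbert–Schmidt norm $\lesssim\mathcal A$, and they have bounded overlap in each variable. By symmetry, only the region $|x|\ge b|y|$ remains.

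Put $d\nu=|x|^{-2d}1_{x\ne0}\,d\omega$, $S(t)=\sigma\{|y|\le t\}$ and $Z(t)=\nu\{|x|\ge bt\}$. The cube of side $4t$ centred at $0$ gives $S(t)Z(t)\lesssim\mathcal A^2$, and the case $t=0$ follows by a limit. Since $\sigma\{S(|y|)\le u\}\le u$ and $\nu\{Z(|x|/b)\le u\}\le u$,
$$
\int_{|y|\le t}S(|y|)^{-1/2}d\sigma\le2S(t)^{1/2},\qquad\int_{|x|\ge bt}Z(|x|/b)^{-1/2}d\nu\le2Z(t)^{1/2}.
$$
Hence, by Cauchy–Schwarz,
$$
\begin{aligned}
\int\Big(\int_{b|y|\le|x|}|f|\,d\sigma\Big)^2d\nu(x)
&\le2\int f(y)^2S(|y|)^{1/2}\int_{|x|\ge b|y|}S(|x|/b)^{1/2}d\nu(x)\,d\sigma(y)\\
&\lesssim\mathcal A\int f(y)^2\,(SZ)(|y|)^{1/2}d\sigma(y)\lesssim\mathcal A^2\|f\|_\sigma^2.\qquad∎
\end{aligned}
$$

By (1) and (b), changing the family of truncations changes $\mathcal N$ and $\mathcal T$ by $O(\mathcal A)$. So in Theorem 1 they may be defined with different families.

## 3. Reduction to a local statement

Fix $\varepsilon>0$ and a flat graph $\Gamma$, in coordinates in which it is parametrized by $\gamma(t)=(t,\psi(t))$. For an interval $I=[a,b)$, let $c_I$ be its centre and $\lambda I$ its concentric dilate. Define the *height* and the *box* over $I$ by
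$$
h(x)=\max\big(\varepsilon,\ n^{-1/2}\operatorname{dist}(x,\Gamma)\big),\qquad Q_I=\{x:x_1\in I,\ h(x)\le|I|\}.
$$
The function $h$ is 1-Lipschitz, and
$$
|x-\gamma(x_1)|\le2\operatorname{dist}(x,\Gamma)\le2\sqrt n\,h(x).\tag{3}
$$
So $\operatorname{diam}Q_I\lesssim|I|$. The box is empty if $|I|<\varepsilon$. When $n=1$, a nonempty box $Q_I$ is just $I$.

**Proposition 4.** *Let $T$ have kernel $\kappa(x-y)\chi(x,y)$, where $\chi$ is a Borel indicator function such that, for some $c>0$,*
$$
\chi(x,y)=0\ \text{ if }|x-y|<c\max(h(x),h(y)),\qquad
\chi(x,y)=1\ \text{ if }|x-y|>\min(h(x),h(y)).\tag{4}
$$
*Let $I_*$ be an interval. Suppose that $\mathcal A\le H$, and that $T$ and its transpose satisfy the testing condition with constant $H$ on all cubes contained in $Q_{5I_*}$. Then $\|1_{Q_{I_*}}T1_{Q_{I_*}}\|\le C(n,\alpha,c)H$.*

Here the indicators act by multiplication. The proposition assumes nothing about supports, and it is symmetric in $\sigma$ and $\omega$.

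*Proof of Theorem 1 from Proposition 4.* By Lemmas 2 and 3(a), we need only show $\mathcal N\lesssim H:=\mathcal A+\mathcal T$. Let $R_\varepsilon$ have kernel $\kappa(x-y)1_{|x-y|>\varepsilon}$. By Lemma 3(b), the operator with kernel $\kappa_{\varepsilon,\tau}(x-y)$ differs from $R_\varepsilon-R_\tau$ by $O(\mathcal A)$ in norm. Taking $\tau$ large shows that $R_\varepsilon$ satisfies both testing conditions with constant $\lesssim H$. It suffices to prove, for all $\varepsilon$ and all cubes $P$, that
$$
\|1_PR_\varepsilon1_P\|\lesssim H.\tag{5}
$$

Let $\Gamma_1,\dots,\Gamma_m$ be the graphs. We show by induction on $j$ that there is $\Lambda_j\ge\sqrt n$ such that (5) holds whenever $\operatorname{dist}(P,\Gamma_i)\ge\Lambda_j\operatorname{diam}P$ for all $i>j$. For $j=0$, one of the measures vanishes on $P$. The case $j=m$ is the theorem.

For the step, put $\Gamma=\Gamma_j$, $\Lambda=\Lambda_{j-1}$ and $\Lambda_j=C\Lambda$, with $C=C(n)$ large. Let $P_0$ be a cube of diameter $\delta$ satisfying the condition for $j$. If $\delta\le\varepsilon$, the operator in (5) vanishes. If $\operatorname{dist}(P_0,\Gamma)\ge\Lambda\delta$, the inductive hypothesis applies. Otherwise $P_0\subset Q_{I_*}$ for an interval $I_*$ of length $2\Lambda\delta$.

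Take the maximal dyadic cubes $P$ with $\operatorname{dist}(3P,\Gamma)\ge\Lambda\operatorname{diam}(3P)$. These Whitney cubes partition $\mathbb R^n\setminus\Gamma$. On $3P$ we have $\operatorname{dist}(\cdot,\Gamma)\approx\Lambda\ell(P)$, so the cubes $3P$ have bounded overlap. Put
$$
T=R_\varepsilon-\sum_P1_PR_\varepsilon1_{3P}.
$$
Its cutoff $\chi$ satisfies (4). Indeed, if $\chi(x,y)=1$, then $|x-y|>\varepsilon$, and $|x-y|\ge\ell(P)$ if $x\in P$. So $h(x)\lesssim_\Lambda|x-y|$, and the same follows for $h(y)$. In the other direction, if $|x-y|\le\varepsilon$ or $x,y\in3P$, then $|x-y|\le\min(h(x),h(y))$.

If $P$ meets $Q_{5I_*}$, then $\ell(P)\lesssim\delta$ and $3P$ lies within distance $O(\Lambda\delta)$ of $P_0$. For large $C$, the inductive hypothesis therefore applies to $3P$. By bounded overlap, $\|1_{Q_{5I_*}}(R_\varepsilon-T)\|\lesssim H$. So $T$ inherits both testing conditions inside $Q_{5I_*}$, and Proposition 4 gives (5) for $P_0$. ∎

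The rest of the paper proves Proposition 4. After translating, dilating, and multiplying $\sigma$ by a constant, we may assume $I_*=[0,1)$ and $H=1$. Constants now depend only on $n,\alpha,c$.

## 4. Reduction to a square function

Fix the least integer $r$ with $M:=2^{r-2}\ge16\sqrt n/\eta$. For an interval $I$ put
$$
I^\circ=[c_I,\ c_I+2^{-r}|I|),\qquad\text{so that}\quad2MI^\circ\subset I.
$$
Write $\sigma(I)=\sigma(Q_I)$ and $\omega(I)=\omega(Q_I)$. Let $\langle f\rangle_I$, or briefly $f_I$, be the $\sigma$-average of $f$ on $Q_I$. Averages over null sets are $0$.

For $t\in[1,2]$, let $I_0=[-t,4-t)$, so that $[-1,2)\subset I_0\subset5I_*$. Let $\mathcal D$ be the tree of intervals obtained from $I_0$ by repeated bisection, and let $\mathcal D_k$ consist of those of length $2^{-k}$. For $K,L\in\mathcal D$, write $K\sim L$ if they have the same length and are equal or adjacent.

For $f$ supported in $Q_{I_0}$, let $E_kf$ equal $f_I$ on $Q_I$ for each $I\in\mathcal D_k$, and equal $f$ elsewhere. These are conditional expectations for an increasing filtration, and $E_k$ is the identity once $2^{-k}<\varepsilon$. The operators
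$$
\Delta_I=1_{Q_I}(E_{k+1}-E_k),\qquad I\in\mathcal D_k,
$$
are mutually orthogonal projections, and their sum over $\mathcal D_k$ is $E_{k+1}-E_k$. Define $E_k^\omega$ and $\Delta_I^\omega$ in the same way using $\omega$. The kernel of $T$ is bounded and only finitely many dyadic boxes are nonempty, so no convergence questions arise.

We use the Carleson embedding: for $a_I\ge0$,
$$
\sum_{I\subseteq L}a_I\le\sigma(L)\ \text{ for all }L\in\mathcal D\quad\Longrightarrow\quad\sum_Ia_I\langle f\rangle_I^2\le4\|f\|_\sigma^2.\tag{6}
$$
Indeed, passing to maximal intervals gives $\sum_{|f_I|>\lambda}a_I\le\sigma\{\sup_k|E_kf|>\lambda\}$, and Doob's inequality applies.

**Lemma 5.** *Let $I\in\mathcal D_k$. If $u$ is supported in $Q_I$ and $u=E_{k+r+2}u$, then $\|Tu\|_\omega\lesssim\|u\|_\sigma$. In particular, $\|T1_{Q_I}\|_\omega^2\lesssim\sigma(I)$.*

*Proof.* First let $u=1_{Q_I}$, with $|I|\ge\varepsilon$. The axis-parallel cube $P$ of side $|I|$ centred at $\gamma(c_I)$ lies in $Q_I$. Testing handles the part of the kernel on $P\times P$.

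Suppose $y\in Q_I$, $(x,y)\notin P\times P$ and $\chi(x,y)=1$. If $x_1\notin I$, then $|x-y|\ge\operatorname{dist}(y_1,\partial I)$. If $x_1\in I$, then one of $x,y$ lies over $I$ but outside $P$. That point has height $\gtrsim|I|$ by (3), so $|x-y|\gtrsim|I|$ by (4). In both cases
$$
|x-y|\gtrsim\operatorname{dist}(y_1,\partial I)+h(y)\gtrsim|y-\gamma(a)|
$$
for one of the two endpoints $a$ of $I$. Lemma 3(c) handles this part.

A general $u$ is a linear combination of the indicators of $2^{r+2}$ disjoint boxes, plus a function supported where $h>2^{-r-2}|I|$. For $y$ in the support of the latter, $\chi(x,y)=1$ implies $|x-y|\gtrsim|I|\gtrsim|y-\gamma(c_I)|$. Lemma 3(c) applies again. ∎

Define
$$
\mathcal O(f)=\sum_{K\sim L}\min(\sigma(K),\sigma(L))\,|f_K-f_L|^2.
$$

**Proposition 6.** *Let $f\in L^2(\sigma)$ be supported in $Q_{I_0}$, let $q\in\{r,r+1\}$, and put $u_I=E_{k+q}f$ for $I\in\mathcal D_k$. Then*
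$$
\sum_{I\in\mathcal D}\|\Delta^\omega_{I^\circ}Tu_I\|_\omega^2\lesssim\|f\|_\sigma^2+\mathcal O(f).
$$

*Proof of Proposition 4 from Proposition 6.* Let $f,g$ be supported in $Q_{[0,1)}$, and put $B(f,g)=\int(Tf)g\,d\omega\in\mathbb R^n$. Telescoping gives
$$
B(f,g)=B(E_rf,E_r^\omega g)+\sum_{k\ge r}\sum_{J\in\mathcal D_k}\Big[B(E_{k+1}f,\Delta_J^\omega g)+B(\Delta_Jf,E_k^\omega g)\Big].\tag{7}
$$
Lemma 5 with $I=I_0$ bounds the first term.

Now choose $t$ uniformly in $[1,2]$. The quantity $b(J)=B(E_{k+1}f,\Delta^\omega_Jg)$ depends only on the interval $J$, because $J$ determines the grid at its own and all finer scales. It vanishes unless $J$ meets $[0,1)$. The left endpoints of the intervals $J\in\mathcal D_k$ run through a uniformly shifted lattice of spacing $2^{-k}$. Those of the intervals $I^\circ$, $I\in\mathcal D_{k-r}$, run through one of spacing $2^{r-k}\le1$. Hence
$$
\mathbb E\sum_{J\in\mathcal D_k}b(J)=2^k\int_{\mathbb R}b([a,a+2^{-k}))\,da=2^r\,\mathbb E\sum_{I\in\mathcal D_{k-r}}b(I^\circ).
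$$
By Cauchy–Schwarz and Proposition 6 with $q=r+1$,
$$
\Big|\mathbb E\sum_{k\ge r}\sum_{J\in\mathcal D_k}b(J)\Big|\lesssim\big(\|f\|_\sigma^2+\mathbb E\,\mathcal O(f)\big)^{1/2}\|g\|_\omega.
$$

The same averaging applies to $\mathcal O(f)$. At each length $\le\frac12$, the expected sum over adjacent pairs is twice the expected sum over sibling pairs. If $K,L$ are the halves of $I$, their term is at most $2\|\Delta_If\|_\sigma^2$. There are boundedly many pairs of length $\ge1$, and each contributes at most $2\|f\|_\sigma^2$. Thus $\mathbb E\,\mathcal O(f)\lesssim\|f\|_\sigma^2$.

The last terms in (7) are handled in the same way, with the measures interchanged and $q=r$. So $|B(f,g)|\lesssim\|f\|_\sigma\|g\|_\omega$. ∎

From now on the tree $\mathcal D$ is fixed, and $F,I,J,K,L,W$ denote its members.

## 5. Energy

Put $\rho_I(y)=|I|+|y_1-c_I|+h(y)$. By (3), $\rho_I(y)\approx|I|+|x-y|$ for every $x\in Q_I$.

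If $x\in Q_J$ and $y\notin Q_{3J}$, then $|x-y|>|J|\ge h(x)$, so $\chi(x,y)=1$. Also $|\kappa(z)-\kappa(z')|\lesssim|z-z'|\min(|z|,|z'|)^{-d-1}$. Therefore
$$
|T\phi(x)-T\phi(x')|\lesssim|x-x'|\int|\phi|\,\rho_J^{-d-1}d\sigma\qquad\text{if }x,x'\in Q_J\text{ and }\phi=0\text{ on }Q_{3J}.\tag{8}
$$

Define
$$
\operatorname{Var}_J(u)=\min_a\int_{Q_J}|u-a|^2d\omega=\frac1{2\omega(J)}\iint_{Q_J\times Q_J}|u(x)-u(x')|^2d\omega\,d\omega,
$$
and let $v(J)$ be this quantity for $u(x)=x$. Let $\Omega_J$ be $Q_J\times Q_J$ with the two sets $Q_{J'}\times Q_{J'}$ removed, where $J'$ runs over the halves of $J$. Put
$$
\mu_I=\frac1{\omega(I^\circ)}\iint_{\Omega_{I^\circ}}|x-x'|^2d\omega\,d\omega.
$$
We regard $\mu$ as a measure on the set $\mathcal D$, and write $\|V\|_\mu^2=\sum_I\mu_IV(I)^2$.

**Lemma 7.**

(a) *If $\phi=0$ on $Q_I$, then $\|\Delta^\omega_{I^\circ}T\phi\|_\omega^2\lesssim\mu_I\big(\int|\phi|\rho_I^{-d-1}d\sigma\big)^2$.*

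(b) $\sum_{I:\,I^\circ\subseteq W}\mu_I\lesssim v(W)$.

(c) *For $j\ge0$,* $\ \sigma(K)\,\mu\{I:I\subseteq3K,\ |I|\le2^{-j}|K|\}\lesssim4^{-j}|K|^{2d+2}$.

(d) $v(K)\int\rho_K^{-2d}d\sigma\lesssim|K|^2$.

*Proof.* (a) Let $J=I^\circ\in\mathcal D_k$. Then $\|\Delta_J^\omega u\|_\omega^2=\operatorname{Var}_J(E^\omega_{k+1}u)$. In the double integral for this variance, the integrand vanishes off $\Omega_J$. By Jensen's inequality, the variance is at most $\omega(J)^{-1}\iint_{\Omega_J}|u(x)-u(x')|^2$. Take $u=T\phi$ and use (8), noting that $Q_{3J}\subset Q_I$ and $\rho_J\approx\rho_I$.

(b) Choose $z$ with $v(W)=\int_{Q_W}|x-z|^2d\omega$. At the cost of a factor $2$, restrict the integrals defining $\mu_I$ to $|x'-z|\le|x-z|$. There $|x-x'|\le s:=2|x-z|$. So it suffices to show, for fixed $x$, that
$$
\sum_J\frac1{\omega(J)}\int_{\{x':\,(x,x')\in\Omega_J,\ |x-x'|\le s\}}|x-x'|^2d\omega(x')\lesssim s^2.
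$$
Only intervals containing $x_1$ contribute, and each term is $\lesssim\min(|J|,s)^2$. This handles $|J|\le4s$. If $|J|>4s$ and the term is nonzero, there are two possibilities.

* The points $x_1,x_1'$ lie in different halves of $J$. Then $|x_1-c_J|\le s$, which holds for at most one such $J$.
* One of $x,x'$ has height greater than $|J|/2$. Then $|J|/4<h(x)\le|J|$, which holds for at most two such $J$.

(c), (d) We may assume $|K|\ge\varepsilon$. Take a cube $P\supset Q_{3K}$ of side $\approx|K|$. By Lemma 3(a), there is $z$ with $\sigma(P)\omega(P\setminus\{z\})\lesssim|K|^{2d}$. For every $I$,
$$
\mu_I\lesssim v(I)\lesssim|I|^2\omega(Q_I\setminus\{z\}).
$$
For the second inequality, take $a=z$ in the variance if $z\in Q_I$, and any $a\in Q_I$ otherwise. Summing one generation at a time gives (c). The case $I=K$ bounds the part of the integral in (d) over $P$. The part over $P^c$ is bounded using $\mathcal A\le1$. ∎

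We discretize Poisson integrals by means of
$$
\mathcal K(I)=\{K:|K|\ge|I|,\ I\subseteq3K\}=\{K:K\sim L\text{ for some }L\supseteq I\},\qquad w_K=\frac{\sigma(K)}{|K|^{d+1}}.
$$
The family $\mathcal K(I)$ has at most three members of each length. It contains the ancestors of its members, and it grows as $I$ shrinks. Define the *energy*
$$
e_F(L)=\sum_{I\subseteq L}\mu_I\Big(\sum_{K}w_K\Big)^2,
$$
where the inner sum is over those $K\in\mathcal K(I)$ with $K\subseteq F$ that are not strictly contained in $L$.

**Lemma 8.** *Let $\mathcal L\subset\mathcal D$ be a disjoint family, each member of which is contained in $F$ or disjoint from $F$. Then $\sum_{L\in\mathcal L}e_F(L)\le C_1\sigma(F)$, where $C_1=C_1(n,\alpha,c)$.*

*Proof.* **Whitney intervals.** Let $\mathcal W$ consist of the maximal $W$ such that $2MW\subseteq L$ for some $L\in\mathcal L$. By maximality, the points of $MW$ are at distance between $M|W|/2$ and $3M|W|$ from $\mathbb R\setminus L$. So the intervals $MW$ have bounded overlap.

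If $I\subseteq L$, then $I^\circ$ lies in some $W\in\mathcal W$. Every $K$ in the inner sum for $I$ has $|K|\ge|W|$. Indeed, either $K\supseteq L$, or $K$ is disjoint from $L$ and $|W|\le\operatorname{dist}(W,\mathbb R\setminus L)\le|K|$. As $W$ meets $3K$, it follows that $K\in\mathcal K(W)$, and so $\rho_W\le4|K|$ on $Q_K$. Summing a geometric series, the inner sum is $\lesssim\Pi_W(Q_F)$, where
$$
\Pi_W(Y)=\int_Y\rho_W^{-d-1}d\sigma.
$$
By Lemma 7(b), it suffices to show $\sum_{W\in\mathcal W}v(W)\Pi_W(Q_F)^2\lesssim\sigma(F)$.

**Near, side and end.** Fix $W\in\mathcal W$ with $\omega(W)>0$. Split $Q_F$ into
$$
\begin{aligned}
Y_{\rm near}&=Q_F\cap Q_{MW},\\
Y_{\rm side}&=\{y\in Q_F\setminus Q_{MW}:\ h(y)>|W|,\ |y_1-c_W|<Mh(y)/2\},
\end{aligned}
$$
and the remainder $Y_{\rm end}$. By Cauchy–Schwarz and Lemma 7(d), every set $Y$ satisfies
$$
v(W)\Pi_W(Y)^2\lesssim\int_Y|W|^2\rho_W^{-2}d\sigma.\tag{9}
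$$
We use this for the near and side parts.

For $y\in Y_{\rm end}$ we have $D:=|y_1-c_W|\ge\frac M2\max(|W|,h(y))$. If $x\in Q_W$, then $|x_1-y_1|\ge D/2$, and (3) gives
$$
|x_\perp-y_\perp|\le\eta|x_1-y_1|+8\sqrt n\,D/M\le2\eta|x_1-y_1|.
$$
So $Q_W-y$ lies in one convex half of the cone in (2). Given $x,x'\in Q_W$, put $x_s=x'+s(x-x')$ and
$$
\theta=\int_{Y_{\rm end}}\int_0^1|x_s-y|^{-d-1}ds\,d\sigma(y)\approx\Pi_W(Y_{\rm end}).
$$
By (2), the vector $T1_{Y_{\rm end}}(x)-T1_{Y_{\rm end}}(x')$ differs from $\theta G(x-x')$ by at most $\frac12\theta\min(d,1)|x-x'|$. Since $|G\xi|\ge\min(d,1)|\xi|$, its length is $\gtrsim\theta|x-x'|$. Therefore
$$
v(W)\Pi_W(Y_{\rm end})^2\lesssim\operatorname{Var}_W(T1_{Y_{\rm end}})\lesssim\int_{Q_W}|T1_{Q_F}|^2d\omega+\|T1_{Y_{\rm near}}\|_\omega^2+\operatorname{Var}_W(T1_{Y_{\rm side}}).
$$

The set $Y_{\rm near}$ is either $Q_{MW}$ or empty. The proof of Lemma 5 for indicators applies to every subinterval of $5I_*$, so the middle term is $\lesssim\sigma(Y_{\rm near})$. By (8), the last term is $\lesssim v(W)\Pi_W(Y_{\rm side})^2$. Together with (9), this gives
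$$
v(W)\Pi_W(Q_F)^2\lesssim\int_{Q_W}|T1_{Q_F}|^2d\omega+\sigma(Q_F\cap Q_{MW})+\int_{Y_{\rm side}}\frac{|W|^2}{h^2}\,d\sigma.
$$

**Summation over $W$.** The first terms sum to $O(\sigma(F))$ by Lemma 5, and the second terms do so by bounded overlap. A point $y$ lies in the side part only of intervals of length $\ell<h(y)$, and of $O(h(y)/\ell)$ intervals of each such length. The sum of $\ell/h(y)$ over dyadic $\ell<h(y)$ is at most $2$. So the third terms also sum to $O(\sigma(F))$. ∎

## 6. Proof of Proposition 6

### 6.1. Stopping intervals and the easy terms

Put $\beta_I=\langle|f|\rangle_I$. Build a family $\mathcal F$ starting from $I_0$. The *stopping children* of $F\in\mathcal F$, which are added to $\mathcal F$, are the maximal $L\subsetneq F$ such that
$$
\beta_L>4\beta_F\qquad\text{or}\qquad e_F(L)>4C_1\sigma(L).
$$
Children of each kind have total mass at most $\sigma(F)/4$; for the second kind this is Lemma 8. Hence $\sum_{F\in\mathcal F,\,F\subseteq L}\sigma(F)\le2\sigma(L)$ for every $L$, and (6) gives
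$$
\sum_{F\in\mathcal F}\beta_F^2\sigma(F)\lesssim\|f\|_\sigma^2.\tag{10}
$$
Let $\pi I$ be the smallest member of $\mathcal F$ containing $I$. By construction, and by Lemma 8 when $I=\pi I$,
$$
\beta_I\le4\beta_{\pi I},\qquad e_{\pi I}(I)\le4C_1\sigma(I).\tag{11}
$$

For $I\in\mathcal D_k$ and $F=\pi I$, write
$$
u_I=f_I1_{Q_F}+1_{Q_I}(E_{k+q}-E_k)f+\phi_I,\qquad\phi_I=(u_I-f_I1_{Q_F})1_{Q_I^c}.
$$
By orthogonality, Lemma 5 and (10), the first terms contribute to the sum in Proposition 6 at most
$$
16\sum_{F\in\mathcal F}\beta_F^2\|T1_{Q_F}\|_\omega^2\lesssim\|f\|_\sigma^2.
$$
By Lemma 5, the second terms contribute $\lesssim\sum_k\|(E_{k+q}-E_k)f\|_\sigma^2\le q\|f\|_\sigma^2$.

For $\phi_I$ we use Lemma 7(a). Given $y\in Q_{I_0}$, let $K$ be the shortest member of $\mathcal K(I)$ with $y\in Q_K$. Any dyadic interval containing $y_1$ and of length at least $\rho_I(y)$ qualifies, so $|K|\le2\rho_I(y)$. Also $K\subseteq F$ exactly when $y\in Q_F$. Since $\int_{Q_K}|u_I|\,d\sigma\le\beta_K\sigma(K)$, we obtain
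$$
\int|\phi_I|\rho_I^{-d-1}d\sigma\lesssim U(I)+X(I)+V(I),
$$
where
$$
U(I)=\sum_{K\in\mathcal K(I)}w_K\langle|u_I-f_K|\rangle_K,
$$
$$
X(I)=\sum_{K\in\mathcal K(I),\ K\subseteq\pi I}w_K|f_K-f_I|,\qquad
V(I)=\sum_{K\in\mathcal K(I),\ K\not\subseteq\pi I}w_K\beta_K.
$$
It remains to bound these three functions in $L^2(\mu)$.

Let $U_j$ be the part of $U$ with $|K|=2^j|I|$. By Cauchy–Schwarz and Lemma 7(c),
$$
\|U_j\|_\mu^2\lesssim4^{-j}\sum_i\sum_{K\in\mathcal D_i}\|1_{Q_K}(E_{i+j+q}-E_i)f\|_\sigma^2\le4^{-j}(j+q)\|f\|_\sigma^2.
$$
Summing the norms over $j\ge0$ gives $\|U\|_\mu\lesssim\|f\|_\sigma$.

### 6.2. The stopping term

**Lemma 9.** $\|X\|_\mu^2\lesssim\|f\|_\sigma^2+\mathcal O(f)$.

*Proof.* Fix $F\in\mathcal F$ and let $\mathcal C=\{I:\pi I=F\}$. We may assume $\sigma(F)>0$, since otherwise $X=0$ on $\mathcal C$. For $I\in\mathcal C$ put
$$
p(I)=\sum_{K\in\mathcal K(I),\ K\subseteq F}w_K>0.
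$$
This function increases as $I$ shrinks. For $\lambda\in2^{\mathbb Z}$, let $\mathcal C_\lambda=\{I\in\mathcal C:\lambda<p(I)\le2\lambda\}$.

By (11), every $J\in\mathcal C$ satisfies $p(J)^2\sum_{I\subseteq J}\mu_I\le e_F(J)\lesssim\sigma(J)$. Apply this to the maximal members of $\mathcal C_\lambda$ inside a given $L\in\mathcal D$. We find that each level set carries a Carleson measure:
$$
\sum_{I\in\mathcal C_\lambda,\ I\subseteq L}\mu_I\,p(I)\lesssim\lambda^{-1}\sigma(L).\tag{12}
$$

Let $\widehat L$ be the parent of $L$, with the convention $p(\widehat F)=0$. By Cauchy–Schwarz, $X(I)^2\le2p(I)\big(X_1(I)+X_2(I)\big)$, where
$$
X_1(I)=\sum_{I\subseteq L\subseteq F}\ \sum_{K\sim L,\ K\subseteq F}w_K|f_K-f_L|^2,\qquad
X_2(I)=\sum_{I\subseteq L\subseteq F}\big(p(L)-p(\widehat L)\big)|f_I-f_L|^2.
$$
All the intervals $L$ in these sums belong to $\mathcal C$.

**The term $X_1$.** For $L\in\mathcal C$, summing (12) over $\lambda\ge p(L)/2$ gives
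$$
\sum_{I\in\mathcal C,\ I\subseteq L}\mu_Ip(I)\lesssim\sigma(L)/p(L).
$$
If $K\sim L$ and $K\subseteq F$, then $p(L)\ge\max(w_K,w_L)$. So $w_K\sigma(L)/p(L)\le\min(\sigma(K),\sigma(L))$, and
$$
\sum_{I\in\mathcal C}\mu_Ip(I)X_1(I)\lesssim\sum_{L\in\mathcal C}\sum_{K\sim L}\min(\sigma(K),\sigma(L))|f_K-f_L|^2.\tag{13}
$$

**The term $X_2$.** For $s>0$ put
$$
g_{s,\lambda}=\sum_{J\in\mathcal C,\ s<p(J)\le2\lambda}\Delta_Jf.
$$
Let $I\in\mathcal C_\lambda$ with $\mu_I>0$. Then $\sigma(I)>0$ by (12). Suppose that $I\subseteq L\subseteq F$ and $p(\widehat L)\le s<p(L)$. Only intervals $J\supsetneq I$ contribute to $\langle g_{s,\lambda}\rangle_I$. By monotonicity of $p$, those that occur are exactly the $J$ with $I\subsetneq J\subseteq L$. Their contributions telescope to $\langle g_{s,\lambda}\rangle_I=f_I-f_L$. Hence
$$
X_2(I)\le\int_0^\infty\langle g_{s,\lambda}\rangle_I^2\,ds.
$$
By (12), (6) and orthogonality,
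$$
\begin{aligned}
\sum_{I\in\mathcal C}\mu_Ip(I)X_2(I)&\lesssim\sum_\lambda\lambda^{-1}\int_0^\infty\|g_{s,\lambda}\|_\sigma^2\,ds\\
&=\sum_{J\in\mathcal C}\|\Delta_Jf\|_\sigma^2\ p(J)\sum_{\lambda\ge p(J)/2}\lambda^{-1}\le4\sum_{J\in\mathcal C}\|\Delta_Jf\|_\sigma^2.
\end{aligned}\tag{14}
$$
Sum (13) and (14) over $F\in\mathcal F$. ∎

### 6.3. The far term

**Lemma 10.** $\|V\|_\mu\lesssim\|f\|_\sigma$.

*Proof.* **Step 1: a weak type bound.** For $\phi\ge0$ put $\mathsf P\phi(I)=\sum_{K\in\mathcal K(I)}w_K\langle\phi\rangle_K$. We claim that
$$
\lambda^2\mu\{\mathsf P\phi\ge\lambda\}\lesssim\|\phi\|_\sigma^2\qquad(\lambda>0).\tag{15}
$$
Let $\lambda_j=2^{-j/2}\lambda/12$, so that $3\sum_{j\ge0}\lambda_j<\lambda$. Let $\mathcal L_j$ consist of the maximal $L$ with $w_L\langle\phi\rangle_L>\lambda_j$. If $\mathsf P\phi(I)\ge\lambda$, then for some $j$ there is $K\in\mathcal K(I)$ with $|K|=2^j|I|$ and $w_K\langle\phi\rangle_K>\lambda_j$. So $I\subseteq3L$ and $|I|\le2^{-j}|L|$ for some $L\in\mathcal L_j$.

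For $L\in\mathcal L_j$, Cauchy–Schwarz gives $|L|^{2d+2}/\sigma(L)\le\lambda_j^{-2}\int_{Q_L}\phi^2d\sigma$. By Lemma 7(c),
$$
\mu\{\mathsf P\phi\ge\lambda\}\lesssim\sum_j4^{-j}\lambda_j^{-2}\|\phi\|_\sigma^2\lesssim\lambda^{-2}\|\phi\|_\sigma^2.
$$

**Step 2: one stopping interval at a time.** For $F\in\mathcal F$, let $V_F(I)$ be the part of the sum $V(I)$ with $\pi K=F$. Put $V_*=\max_FV_F$.

If $V_F(I)\ne0$, then $F\in\mathcal K(I)$ and $\pi I\ne F$. So $I$ lies in an interval $L$ that is either a stopping child of $F$ or one of the two neighbours of $F$ of the same length. No $K$ with $\pi K=F$ is contained in such an $L$. By (11) and Lemma 8,
$$
\|V_F\|_\mu^2\le16\beta_F^2\sum_Le_F(L)\lesssim\beta_F^2\sigma(F).
$$
Hence $\|V_*\|_\mu\lesssim\|f\|_\sigma$ by (10).

**Step 3: sorting the stopping intervals by level.** For a dyadic length $s\ge|I|$, let $V^s(I)$ be the part of the sum $V(I)$ with $|K|\ge s$. If $L\supseteq I$ has length $s$, then
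$$
V^s(I)=V(L)\ \text{ if }\pi I\supseteq L,\qquad V^s(I)=\mathsf P|f|(L)\ \text{ if }\pi I\subsetneq L.
$$
So for fixed $F$, the quantity $V^{|F|}(I)$ takes at most six values as $I$ ranges over the intervals with $F\in\mathcal K(I)$: two for each $L\sim F$.

For $\lambda\in2^{\mathbb Z}$, let $\mathcal F_\lambda$ be the set of $F\in\mathcal F$ for which one of these values lies in $(\lambda,2\lambda]$. Put $\varphi_\lambda=\max_{F\in\mathcal F_\lambda}\beta_F1_{Q_F}$, or $0$ if $\mathcal F_\lambda$ is empty. Each $F$ belongs to at most six of these families, so (10) gives
$$
\sum_\lambda\|\varphi_\lambda\|_\sigma^2\lesssim\|f\|_\sigma^2.\tag{16}
$$

We claim that
$$
2\lambda<V(I)\le4\lambda\ \text{ and }\ V(I)>48V_*(I)\quad\Longrightarrow\quad\mathsf P\varphi_\lambda(I)\ge\lambda/8.\tag{17}
$$
Under these hypotheses $3V_*(I)<\lambda/4$. As $s$ decreases from $2|I_0|$ to $|I|$, the sum $V^s(I)$ increases from $0$ to $V(I)$ in steps of at most $3V_*(I)$. So the lengths with $V^s(I)\in(\lambda,2\lambda]$ form a nonempty range $s_1\le s\le s_0$. The terms of $V(I)$ with $s_1\le|K|\le s_0$ sum to at least $3\lambda/4$.

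Consider one of these $K$. If $|\pi K|>s_0$, then $\pi K=\pi K_0$, where $K_0\in\mathcal K(I)$ is the ancestor of $K$ of length $s_0$. There are at most three such $K_0$, so these terms sum to at most $3V_*(I)<\lambda/4$.

The remaining terms sum to at least $\lambda/2$. For them, $\pi K\in\mathcal K(I)$ and $s_1\le|\pi K|\le s_0$, so $\pi K\in\mathcal F_\lambda$. Thus $\beta_K\le4\beta_{\pi K}\le4\varphi_\lambda$ on $Q_K$. This proves (17).

Finally, by (17), Step 2, (15) and (16),
$$
\|V\|_\mu^2\le48^2\|V_*\|_\mu^2+\sum_\lambda16\lambda^2\mu\{\mathsf P\varphi_\lambda\ge\lambda/8\}\lesssim\|f\|_\sigma^2.\qquad∎
$$

Section 6.1 and Lemmas 9 and 10 prove Proposition 6. This completes the proofs of Proposition 4 and Theorem 1.
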